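# The optimal number of switchings and the sharp minimum time for frictionless cooling in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier solutions of the minimum-time frictionless cooling problem list candidate controls for each number of switchings and leave the optimal one to numerical comparison. We solve this selection problem for all control bounds that contain the initial and final traps. An optimal number of switchings is either at most 2 or within 2 of a closed-form expression, and it is nondecreasing in the expansion factor. We find the exact threshold for it to be unbounded and, beyond the threshold, a three-term expansion of the minimum time. For real frequencies between $\omega_T$ and $\omega_0$, the best known upper bound $\omega_0T\lesssim 2.507\ln(\omega_0/\omega_T)$ is replaced by the sharp law $\omega_0T_{\min}\sim 2.052\ldots\,\ln(\omega_0/\omega_T)$.

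## 1. The problem and previous results

Frictionless cooling from frequency $\omega_0$ to $\omega_T=\omega_0/\gamma^2$ leads to the control problem [1, 3]

$$\ddot x+u(t)x=x^{-3},\qquad a\le u(t)\le b,\qquad (x,\dot x):\ (1,0)\longrightarrow(\gamma,0).$$

Here $u=\omega^2/\omega_0^2$ is measurable and the unit of time is $1/\omega_0$. We assume only that both traps are admissible:

$$a\le\gamma^{-4}<1\le b .$$

Let $V(\gamma)$ be the minimum time. Arcs with $u=a$ are called $X$-arcs, arcs with $u=b$ are called $Y$-arcs, and $N$ is the number of switchings between them. Controls that agree almost everywhere are identified. In the notation of [1], $a=-u_1$ and $b=u_2$.

The following is known.

* Salamon, Hoffmann, Rezek and Kosloff [2] found the one-switching protocol for real frequencies. For $-a=b=1$ one switching is optimal [1] and the time grows logarithmically [4].
* Stefanatos, Schaettler and Li [1] treated $a\le-1$. Their main theorem gives a candidate for $N=1$ and one for each even $N$, up to a bound that tends to infinity with $\gamma$. The even candidates require solving transcendental equations, and the optimum is found by numerical comparison.
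* Stefanatos [5] listed the extremals for $a>0$. Both parities of $N$ occur, with two families of transcendental equations for each. The optimum is again found by comparison.
* For $a=\gamma^{-4}$ and $b=1$, Stefanatos [6] proved $V\le(\tau_0+o(1))\ln\gamma^2$, where $\tau_0=\bigl(2+\frac12(\pi+\arccos\frac35)\bigr)/\ln5\approx2.507$.
* For a related refocusing problem with $a=0$, Sagi, Firstenberg, Davidson and Raz [7] proved that the simplest protocol is globally optimal in a bounded parameter range.

The description of extremals in Section 3 is largely that of [1, 5]. We rederive it in the form we need. The new results are Theorems 1–4, which concern global optimality.

## 2. Results

Put $\sigma_0=\sqrt{\max(-a,0)}$ and $J_u(w)=\int_0^w ds/(1+us^2)$. For $\sigma>\sigma_0$ define

$$m=\sigma^2+a,\qquad n=\sigma^2+b,\qquad g=\ln\frac nm,$$

$$t_a=J_a(1/\sigma),\qquad t_b=\frac{\pi}{\sqrt b}-J_b(1/\sigma),\qquad \tau=t_a+t_b,\qquad \varphi=\tau-\frac g{2\sigma}.$$

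Since $\tau'=1/n-1/m$ and $g'=2\sigma\tau'<0$, we have

$$\varphi'=\frac{g}{2\sigma^2}>0,\qquad \varphi(\infty)=\frac\pi{\sqrt b}.\tag{2.1}$$

If $a\ge0$, then $\varphi(\sigma_0+)=-\infty$. If $a<0$, then $t_a=\frac1{2\sigma_0}\ln\frac{(\sigma+\sigma_0)^2}{m}$, which gives

$$2\sqrt b\,\varphi(\sigma_0+)=2(\pi-\arctan\rho)-\rho\ln\frac{1+\rho^2}4,\qquad \rho=\sqrt{b/|a|}.$$

The right side is positive for $\rho\le\sqrt3$ and then decreases to $-\infty$. Let $\rho_c$ be its unique zero; numerically $\rho_c^2\approx11.18$. Thus $\varphi$ has a zero $\sigma_*$, necessarily unique, exactly when

$$a\ge0\quad\text{or}\quad b>\rho_c^2|a|.$$

We then call the bounds **resonant**.

The label $k\in\{a,b\}$ denotes the first value of the control: **$k=a$ for odd $N$ and $k=b$ for even $N$**. Put $R_k=|1-k|/2$ and $I_k=(\sigma_0,R_k]$, except that $I_a=\emptyset$ when $a\le-1$. With $c=b\gamma^2+\gamma^{-2}$, define

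$$A=\operatorname{arcosh}\max\Bigl(1,\frac c{2\sqrt n}\Bigr),\qquad F=\frac A{2\sigma}-\frac12J_b\Bigl(\frac{\tanh A}\sigma\Bigr).$$

For $\sigma\in I_k$ define

$$B_k=\operatorname{arcosh}\frac{1+k}{2\sqrt{\sigma^2+k}},\qquad F_k=\frac{B_k}{2\sigma}-\frac12J_k\Bigl(\frac{\tanh B_k}\sigma\Bigr),\qquad \nu_k=\frac{2(A-B_k)}g .$$

**The protocols.** Let $P_1$ be the $XY$ control along which $x$ increases from $1$ to $\gamma$. If $I_k\neq\emptyset$ and $2\le N\le\nu_k(R_k)$, the equation $\nu_k(\sigma)=N$ has a unique solution $\sigma_N\in I_k$ (Section 5). Then $P_N$ is the bang-bang control with $N$ switchings and the following arc durations, evaluated at $\sigma_N$:

* the first arc lasts $\frac12t_k+\frac12J_k(\tanh B_k/\sigma)$;
* each interior $X$-arc lasts $t_a$, and each interior $Y$-arc lasts $t_b$;
* the last arc, a $Y$-arc, lasts $\frac12t_b-\frac12J_b(\tanh A/\sigma)$.

Write $T_N$ for the duration of $P_N$.

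**Theorem 1 (selection of the optimum).**

1. If $a\le1/5$, every optimal control is one of the $P_N$. For $N\ge2$,
$$T_N=\max_{\sigma\in I_k}\Bigl(F-F_k+\frac N2\varphi\Bigr).$$
2. If an optimal control has $N\ge3$ switchings, then $a<1/36$, the bounds are resonant, and
$$\bigl|N-\nu_k\bigl(\min(\sigma_*,R_k)\bigr)\bigr|<2 .$$
3. If $a>1/5$, an optimal control is $P_1$ or has the form $YXY$. In the second case the value $e$ of $\dot x^2+ax^2+x^{-2}$ on the $X$-arc is the largest root in $(1+a,\,b+a/b)$ of
$$\frac{b-a}{1+b-e}+\frac{b-a}{c-e}=e .$$

The number $\sigma_*$ does not depend on $\gamma$, so part 2 is a closed formula in $\gamma$. At most six candidates remain, and at most four in the setting of [1].

Call $\gamma$ a **cut point** if it has more than one optimal control.

**Theorem 2 (monotonicity and uniqueness).** Fix $a$ and $b$. For each $\gamma$ and $N$ there is at most one optimal control with $N$ switchings. If $N$ is optimal for $\gamma$ and $N'$ is optimal for $\gamma'>\gamma$, then $N'\ge N$. In particular, every bounded range of $\gamma$ contains only finitely many cut points.

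Below, $m_*,n_*,g_*$ denote values at $\sigma_*$.

**Theorem 3 (sharp minimum time).** Fix resonant bounds with $a\le0$. Then $\sigma_*$ is interior to $I_k$ for at least one $k$. Among these choose $k$ with the largest $F_k(\sigma_*)$, and let $\varepsilon(\gamma)\in[0,1]$ be the distance from $\nu_k(\sigma_*)$ to the integers of the corresponding parity. In case of a tie take the smaller distance. As $\gamma\to\infty$,

$$V(\gamma)=\frac{\ln\gamma}{\sigma_*}+D+\frac{K\,\varepsilon(\gamma)^2}{\ln\gamma}+O\Bigl(\frac1{\ln^2\gamma}\Bigr),\qquad N=\frac{4\ln\gamma}{g_*}+O(1),$$

where

$$D=\frac1{2\sigma_*}\ln\frac b{\sqrt{n_*}}-\frac12J_b(1/\sigma_*)-F_k(\sigma_*),\qquad K=\frac{g_*^3m_*n_*}{64\sigma_*^3(b-a)} .$$

The expansions for $a=0$ also hold, uniformly, for lower bounds $0\le a\le\gamma^{-4}$.

In the setting of [6], namely $\omega_T\le\omega(t)\le\omega_0$, the number $\sigma_*\approx0.24363$ solves $\ln(1+\sigma^{-2})=2+\sigma(\pi+2\arctan\sigma)$. Theorem 3 gives

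$$\omega_0T_{\min}=\frac1{2\sigma_*}\ln\frac{\omega_0}{\omega_T}+D+o(1),\qquad \frac1{2\sigma_*}\approx2.052,\quad D\approx-1.697 .$$

This lowers the constant of [6] and supplies the matching lower bound.

The rate $\sigma_*=g_*/(2\tau(\sigma_*))$ is the growth exponent of a periodically switched linear oscillator. Maximal exponents of switched systems on $SL_2(\mathbb R)$ are computed in [8], and we claim no novelty for that exponent itself.

**Theorem 4 (phase diagram).** Let $a\le0$, so that $\gamma$ ranges over $(1,\infty)$.

1. For resonant bounds there are infinitely many cut points $1<\gamma_1<\gamma_2<\cdots$. If moreover $a\le-1$, the unique optimum is $P_1$ on $(1,\gamma_1)$ and $P_{2j}$ on $(\gamma_j,\gamma_{j+1})$, and $\gamma_{j+1}/\gamma_j\to e^{g_*/2}$.
2. If $b\le\rho_c^2|a|$, only $P_1$ and $P_2$ can be optimal. When $b-1>2\sigma_0$, put $w=\sqrt{(b-1)^2+4a}\,/(b+1)$ and
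$$\Delta=\frac\pi{2\sqrt b}-\frac12J_b\Bigl(\frac1{\sigma_0}\Bigr)+\frac12J_b\Bigl(\frac w{\sigma_0}\Bigr)-\frac1{2\sigma_0}\ln\frac{(1+b)(1+w)}{2(1-a)} .$$
If $b-1>2\sigma_0$ and $\Delta<0$, there is exactly one cut point, with $P_1$ optimal before it and $P_2$ after it. Otherwise $P_1$ is the unique optimum for every $\gamma$.

This settles, for all $\gamma$, the two examples computed on bounded ranges in [1]. For $(a,b)=(-1,8)$ we have $\Delta\approx-0.15$, so there is one cut point and two turns are never optimal. For $(a,b)=(-1,50)$ every number of turns is optimal on some interval.

## 3. Arcs and extremals

### 3.1 Constant controls

Put $p=\dot x/x$, $q=x^{-2}$ and $z=p+iq$. Then $\dot z=-z^2-u$, that is,

$$\dot p=q^2-p^2-u,\qquad \dot q=-2pq .$$

We must steer $i$ to $i\gamma^{-2}$. We call $q$ the *height*, and a point with $p=0$ a *rest point*.

For constant $u$, let $S_u$ solve $\ddot S+uS=0$ with $S(0)=0$, $\dot S(0)=1$, and let $C_u=\dot S_u$. Then $C_u^2+uS_u^2=1$, the function $J_u$ inverts $S_u/C_u$, and the flow is

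$$z\mapsto\frac{zC_u-uS_u}{C_u+zS_u}.\tag{3.1}$$

It preserves $E_u=(p^2+q^2+u)/q=\dot x^2+ux^2+x^{-2}$. We call $E_a$ the *$X$-level* and $E_b$ the *$Y$-level*. They satisfy

$$E_b-E_a=(b-a)/q .\tag{3.2}$$

The orbits are the parts in $q>0$ of circles centred on the $q$-axis, traversed clockwise. For $u>0$ an orbit has a top and a bottom. Their heights have product $u$, and they are half a period, $\pi/(2\sqrt u)$, apart. For $u\le0$ the top is the only rest point. Starting from a rest point of height $h$,

$$1/q(t)=1/h+(h-u/h)S_u(t)^2 .\tag{3.3}$$

The times $t_a$ and $t_b$ are the first positive zeros of $C_a-\sigma S_a$ and $C_b+\sigma S_b$. By (3.1),

$$X\text{ for time }t_a:\ (-\sigma,q)\mapsto(\sigma,m/q),\qquad Y\text{ for time }t_b:\ (\sigma,q)\mapsto(-\sigma,n/q).\tag{3.4}$$

With $\eta=b^{-1/2}\arctan(\sigma/\sqrt b)$ we have

$$t_b=\frac\pi{2\sqrt b}+\eta,\qquad t_a>\frac\pi{2\sqrt b}-\eta,\qquad \tau>\frac\pi{\sqrt b}.\tag{3.5}$$

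Since $\dot p>-p^2-b$, passing from $p=0$ to $p=-\sigma$ takes longer than $\eta$.

### 3.2 Elementary steps

Suppose that

$$0<\ell\le1\le h,\qquad \ell<h,\qquad \ell^2\ge a,\qquad h\ell<b .\tag{3.6}$$

Follow $X$ from the top $ih$. By (3.2) the $Y$-level increases, starting below $y=\ell+b/\ell$. It reaches $y$ while $p>0$, because the height tends to $0$ if $a\le0$ and falls to $a/h<\ell$ if $a>0$. At that moment switch to $Y$ and continue to the bottom $i\ell$.

We call this an *elementary step* and write $\Theta(e,y)$ for its duration, where $e=h+a/h$. The symmetry $(t,p)\mapsto(-t,-p)$ gives a reversed step from $i\ell$ to $ih$ of the same duration. The protocol $P_1$ is the step with $h=1$ and $\ell=\gamma^{-2}$.

The switching point satisfies $q=(b-a)/(y-e)$ and $p^2=eq-q^2-a$. Since $q$ increases with $e$, we obtain:

**(S)** Of two elementary steps with the same endpoint, the one with the lower top has the shorter $Y$-arc.

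Write $\Theta=\Theta^X+\Theta^Y$ for the two arcs. From $dt=-dq/(2pq)$,

$$\partial_y\Theta^X=\partial_e\Theta^Y=\frac q{2(b-a)p}.$$

Also $(\partial_e+\partial_y)q=0$ and $(\partial_e+\partial_y)p^2=q$. Hence

$$\partial_e\partial_y\Theta=-\frac{q^2}{4(b-a)p^3}<0 .\tag{3.7}$$

### 3.3 Structure of optimal trajectories

The target is reachable by $P_1$. Since $|\dot E_1|\le|1-u|E_1$, trajectories stay in a compact set for bounded times. Thus Filippov's theorem gives an optimal control, and the maximum principle applies to it [10]. Every subarc of an optimal trajectory is optimal.

Every point of $Y$-level $1+b$ is reached from $i$ by $Y$ in time less than $\pi/\sqrt b$. Therefore:

**(R)** An optimal trajectory does not have $Y$-level $1+b$ at any time $t\ge\pi/\sqrt b$.

**Lemma 5.** An optimal control is bang-bang with $N\ge1$ switchings and ends with a $Y$-arc. Moreover:

1. For some $\sigma>0$, all $XY$ switchings have $p=\sigma$ and all $YX$ switchings have $p=-\sigma$. Interior arcs are given by (3.4).
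2. The rest points cut the trajectory into $N$ elementary or reversed steps. Interior tops have height greater than $1$. Interior bottoms have height in $(\gamma^{-2},1)$.
3. Let $N\ge2$, and let $q_j$ be the height of the $j$-th switching. Put $\theta=\ln(q_1/\sqrt n)$ if $k=b$, and $\theta=\ln(\sqrt m/q_1)$ if $k=a$. Then $\sigma\in I_k$, $\theta=\pm B_k(\sigma)$, and
$$A(\sigma)=\theta+Ng(\sigma)/2 .\tag{3.8}$$

*Proof.* The maximum principle gives $(\lambda_1,\lambda_2)\neq0$ with

$$\dot\lambda_1=(u+3x^{-4})\lambda_2,\qquad \dot\lambda_2=-\lambda_1,$$

such that $H=\lambda_1\dot x+\lambda_2(x^{-3}-ux)$ is a nonnegative constant. With $\Phi=-\lambda_2x$, we have $u=b$ where $\Phi>0$ and $u=a$ where $\Phi<0$. Differentiation gives $\ddot\Phi+4u\Phi=2H$.

At a zero of $\Phi$ we have $\dot\Phi=\lambda_1x\ne0$ and $p\dot\Phi=H$. So there are finitely many zeros. Between them $\dot\Phi^2+4u\Phi^2-4H\Phi$ is constant, so $|\dot\Phi|$ has the same value at all zeros. The switchings therefore lie on $p=\pm\sigma$ as stated, with $\sigma=H/|\dot\Phi|\ge0$.

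On an arc adjacent to a zero at time $0$,

$$\Phi=\dot\Phi(0)\,S_u\,\bigl(C_u+p(0)S_u\bigr).$$

Thus interior arcs last exactly $t_a$ or $t_b$, and the first and last arcs last at most that long. Here $t_a,t_b$ mean the first zeros described before (3.4), with $t_a=\infty$ if $m\le0$.

If there is no switching, or if $\sigma=0$, the heights of the rest points belong to one of the sequences $1,a,b/a,a^2/b,\dots$ or $1,b,a/b,b^2/a,\dots$. Each such height is at least $1$ or at most $a$. Since $a<\gamma^{-2}<1$, the target is missed. This proves $N\ge1$ and part 1.

The first $YX$ switching has height greater than $1$. Indeed, either it ends a $Y$-arc leaving the bottom $i$, or its height is $n/q_1$ with $q_1<1$. By (3.4), each later $YX$ switching is higher by the factor $n/m$. An $X$-arc following such a switching lasts at most $t_a$, so its only possible rest point is its top, of height greater than $1$. Hence the last arc is a $Y$-arc.

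All arcs are shorter than a period. So each interior arc contains exactly one rest point, and the first and last arcs contain only the initial and final ones. For $N=1$ the proof is complete.

Let $N\ge2$. There is an interior $X$-arc, so $m>0$. The level of the first arc is $1+k=2\sqrt{\sigma^2+k}\cosh\theta$. This gives $\sigma\in I_k$ and $\theta=\pm B_k$. By (3.4), for $j\equiv N\pmod 2$ we have $q_j=\sqrt n\,e^{-\theta-jg/2}$, and the following $Y$-arc has level

$$y_j=2\sqrt n\cosh(\theta+jg/2),\qquad y_N=c>1+b .$$

We claim that these levels exceed $1+b$ and increase strictly.

If $k=a$, then $q_1<1$. Hence $\theta+g/2>0$, and $y_1>1+b$ by (3.2). The claim follows.

If $k=b$, the sequence $y_0=1+b,\ y_2,\ y_4,\dots$ is convex, so it suffices to show $y_2>y_0$. Otherwise $N\ge4$, and the trajectory meets the level $1+b$ at or after the end of its third arc. That time exceeds $\tau>\pi/\sqrt b$, contrary to (R).

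The claim gives the assertion on bottoms in part 2. It also gives $\theta+Ng/2>0$, and hence (3.8). ∎

By part 2, an optimal trajectory cut off at an interior bottom solves the same problem for a smaller $\gamma>1$, with the same $\sigma$ and $\theta$.

## 4. Excluding early first switchings

The two signs of $\theta$ correspond to the two families of extremals in [5].

**Proposition 6.** Consider an optimal trajectory.

1. If $a\le1/5$ and $N\ge2$, then $\theta>0$.
2. If $N\ge3$, then $a<1/36$.

*Proof.* By cutting off at an interior bottom, it suffices to treat $N=2,3$ in part 1 and $N=3,4$ in part 2. Write $S=S_a$ and $C=C_a$, and let $t_0$ be the duration of the first arc. By (3.2), the increments of $1/q$ along the $X$-arcs of any bang-bang trajectory to the target add up to

$$\delta=\frac{c-1-b}{b-a}.$$

We use two competitors. One is $P_1$. The other, $Q$, follows $Y$ for time $\pi/(2\sqrt b)$ from $i$ to $ib$ and then makes the elementary step to the target. By (3.3), the duration $t$ of the competitor's $X$-arc satisfies

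$$(1-a)S(t)^2=\delta\ \text{ for }P_1,\qquad (b-a/b)S(t)^2=\delta\ \text{ for }Q .$$

If $a=\alpha^2$ with $\alpha>0$, then $\gamma^2\le1/\alpha$, and so

$$\delta\le\frac{(1-\alpha)(b-\alpha)}{\alpha(b-a)}\le\frac{1-\alpha}\alpha .$$

Since $b-a/b\ge b(1-a)$, both competitors satisfy $aS(t)^2\le\alpha/(1+\alpha)<1/2$. For $Q$ we also get

$$t\le S(t)/C(t)\le(\alpha b)^{-1/2}.\tag{4.1}$$

Now $(S^2)''=2-4aS^2$, and $S$ increases on $[0,t]$. Thus, for either sign of $a$, the function $S^2$ is convex on $[0,t]$, and

$$S(t)^2\ge S(s)^2+2S(s)C(s)(t-s)\qquad(0\le s\le t).\tag{4.2}$$

We also note that $S(t_a)=m^{-1/2}$ and $C(t_a)=\sigma m^{-1/2}$. In the rest of the proof $q=q_1$.

**Part 2 for $N=3$.** Here $q<1$, $m=q(1+a-q)$, $q_2=n/q$ and $q_3=qm/n$. Suppose $a=\alpha^2>0$. Then

$$\alpha\le\gamma^{-2}<q_3<q^2(1+a-q).$$

For $a\ge1/2$ the right side is at most $a<\alpha$, which is impossible. For $a<1/2$, maximizing over $q$ gives $\alpha<\frac4{27}(1+\alpha^2)^3$. The convex function $\frac4{27}(1+\alpha^2)^3-\alpha$ is negative at $1/6$ and at $1/\sqrt2$, hence between them. Therefore $\alpha<1/6$.

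**Part 2 for $N=4$.** Suppose $\alpha\ge1/6$. By (3.5) and $t_0>\eta$, the last switching occurs at time

$$t_0+2t_a+t_b>\frac{3\pi}{2\sqrt b}.$$

By (4.1), the last switching of $Q$ occurs no later than $(\pi/2+\sqrt6)/\sqrt b$, which is earlier.

Let $h>1$ be the top of the last $X$-arc. That arc starts at a $Y$-level above $1+b$. If $h<b$, its top has $Y$-level below $1+b$, and the crossing contradicts (R). So $h\ge b$. By (S), $Q$ is then strictly faster, a contradiction.

**Part 1 for $N=2$.** Suppose $\theta\le0$. Then $1<q\le(1+b)/2$, $\sigma^2=(q-1)(b-q)$ and $\delta=q/m-1/q$. For the competitor $P_1$,

$$mS(t)^2-1=\frac{q-1}q\cdot\frac{2q-b+a}{1-a}\le\frac{q-1}q\cdot\frac{1+a}{1-a}\le\frac32\cdot\frac{q-1}q .$$

It follows that

$$t-t_a\le\frac{3(q-1)}{4q\sigma}.$$

This is trivial if $t\le t_a$, and otherwise follows from (4.2) with $s=t_a$.

The first arc sweeps an angle $\psi\le\pi/2$ of its Euclidean circle. So $(q-1)/\sigma=\tan(\psi/2)\le2\psi/\pi$. Along this arc the angular velocity is twice the current height, hence at most $2q$. Therefore

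$$t_0\ge\frac\psi{2q}\ge\frac{\pi(q-1)}{4q\sigma}>t-t_a .$$

Together with (S), this shows that $P_1$ is strictly faster, a contradiction.

**Part 1 for $N=3$.** Suppose $\theta\le0$. Then $(1+a)/2\le q<1$, and we know $-1<a<1/36$. Put $d=1-q$ and $a_+=\max(a,0)$. Then

$$\sigma^2=d(q-a),\qquad m=q(d+a),\qquad \delta=\frac1q-1+\frac n{qm}-\frac qn .$$

We use the competitor $Q$. The last $X$-arc of the optimal trajectory passes the height $q_2>b$. By (S) and (3.5), $Q$ is strictly faster unless

$$t>t_1+\eta,\qquad t_1:=t_0+t_a .\tag{4.3}$$

We show that (4.3) is impossible. First,

$$qm\delta-(b-a/b)=(1+d)\sigma^2+a(d+1/b)-qq_3 .$$

If $a\le0$, this is at most $(1+d)\sigma^2$, and $b-a/b\ge b$. If $a>0$, then $d\le1/2$, $\sigma\le1/2$, and

$$qq_3>\alpha/2>3a>a(1+d)(1+\sigma^2).$$

So the expression is at most $(1-a)(1+d)\sigma^2$, while $b-a/b\ge b(1-a)$. In both cases

$$qm\,S(t)^2\le1+(1+d)\sigma^2/b .\tag{4.4}$$

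Next, (3.3) gives

$$C(t_0)^2=\frac{q-a}{q(1-a)},\qquad \frac{S(t_0)}{C(t_0)}=\frac d\sigma=\frac\sigma{q-a}.$$

The addition formulas then yield

$$M:=qm\,S(t_1)^2=\Bigl(1-\frac d{1-a}\Bigr)(1+d)^2,$$

$$2qm\,S(t_1)C(t_1)=\frac{2\sigma(1+d)(q-2a)}{1-a}\ge\sigma(1+d)(1-3a_+).$$

Also $\eta\ge(\sigma/b)(1-\sigma^2/3)$. Combining (4.2) at $s=t_1$ with (4.3) and (4.4), and using $b\ge1$, we obtain

$$M-1<(1+d)\sigma^2\bigl(3a_++\sigma^2/3\bigr).\tag{4.5}$$

We use the following inequality, valid for $0\le d\le1/2$:

$$(1-d)(1+d)^2-1=d(1-d-d^2)\ge d/4 .$$

Suppose $a\le0$. Then $m>0$ gives $q-a<1$, so $\sigma^2\le d$. The right side of (4.5) is thus at most $(1+d)d^2/3$. For $d\le1/2$ we have $M-1\ge d/4\ge(1+d)d^2/3$. For $d\ge1/2$ we use $d\le(1-a)/2$ to get

$$M-1-\frac{(1+d)d^2}3\ \ge\ \frac{(1+d)^2}2-1-\frac{(1+d)d^2}3=\frac{(2d-1)(3-d^2)}6\ \ge0 .$$

Suppose $0<a<1/36$. Then $d\le1/2$ and $\sigma^2\le d(1-d)\le1/4$, so the right side of (4.5) is at most $d/6$. But

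$$M-1\ge\frac d4-\frac{a\,d(1+d)^2}{1-a}\ge\frac d4-\frac{9d}{140}>\frac d6 .$$

In every case (4.5) fails. ∎

## 5. Proof of Theorem 1

### 5.1 The equation $\nu_k=N$

Let $I_k\ne\emptyset$. At interior points of $I_k$ where $A>B_k$,

$$(A-B_k)'=\frac{\sigma\coth B_k}{\sigma^2+k}-\frac{\sigma\coth A}{n}>0 .$$

Since $g$ is positive and decreasing, $\nu_k$ increases strictly wherever it is positive.

Now let $\sigma\downarrow\sigma_0$. If $a\le0$, then $g\to\infty$ and $\limsup\nu_k\le0$. If $a>0$, then $A\to\ln(\sqrt b\,\gamma^2)\le\frac12\ln(b/a)=\frac12g(0)$ and $B_k(0)>0$, so $\lim\nu_k<1$.

Consequently, for $1\le N\le\nu_k(R_k)$ there is a unique $\sigma_N\in I_k$ with $\nu_k(\sigma_N)=N$. We have $\nu_k<N$ to its left and $\nu_k>N$ to its right. Special cases of this uniqueness appear in [1, 6].

### 5.2 The duration of $P_N$

Fix $\sigma=\sigma_N$. Make the first switching at the point with $\theta=B_k$, and continue by (3.4). The $N$-th switching occurs at $(\sigma,\sqrt n\,e^{-A})$. This point has $Y$-level $c$, so a final $Y$-arc reaches the target. For $N=1$ the construction gives $P_1$.

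To compute the durations, put $z_\pm=-\sigma+i\sqrt{\sigma^2+u}\,e^{\pm B}$. Then

$$z_+-z_-=-\frac{\tanh B}{\sigma}\,(u+z_+z_-).$$

By (3.1), the control $u$ takes $z_-$ to $z_+$ in time $J_u(\tanh B/\sigma)$. An arc (3.4) that contains this piece, or its mirror image, consists of that piece and two mutually symmetric pieces meeting at the rest point. Each of the latter lasts $\frac12t_u-\frac12J_u(\tanh B/\sigma)$. This gives the arc durations in Section 2.

Adding them and using $A-B_k=Ng/2$, we find

$$T_N=\Psi_N(\sigma_N),\qquad \Psi_N:=F-F_k+\frac N2\varphi .$$

For $B=\operatorname{arcosh}\bigl(E/(2\sqrt{\sigma^2+u})\bigr)$ with $E$ fixed, differentiation gives

$$B'=-\frac{\sigma\coth B}{\sigma^2+u},\qquad \frac d{d\sigma}J_u\Bigl(\frac{\tanh B}\sigma\Bigr)=-\frac{\coth B}{\sigma^2+u}.$$

Hence $F'=-A/(2\sigma^2)$ and $F_k'=-B_k/(2\sigma^2)$. In particular $F_k(R_k)=0$, and $F_k>0$ in the interior of $I_k$. With (2.1),

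$$\Psi_N'=\frac{g\,(N-\nu_k)}{4\sigma^2}.\tag{5.1}$$

Thus $\sigma_N$ is the unique maximizer of $\Psi_N$ on $I_k$. By Lemma 5 and Proposition 6, for $a\le1/5$ an optimal control with $N\ge2$ has $\theta=B_k$ and $\nu_k(\sigma)=N$. So it is $P_N$. This proves part 1.

### 5.3 Locating $N$

Suppose $1\le N$ and $N+2\le\nu_k(R_k)$. We have $\Psi_{N+2}=\Psi_N+\varphi$. Evaluating each function at the other's maximizer gives

$$\varphi(\sigma_N)<T_{N+2}-T_N<\varphi(\sigma_{N+2}).\tag{5.2}$$

Let $N\ge3$ be optimal. By Proposition 6, $a<1/36$, so the control is $P_N$. Since $T_N\le T_{N-2}$, (5.2) gives $\varphi(\sigma_{N-2})<0$. Hence the bounds are resonant and $\sigma_{N-2}<\hat\sigma:=\min(\sigma_*,R_k)$. That is, $N-2<\nu_k(\hat\sigma)$.

If $N+2\le\nu_k(\hat\sigma)$, then $P_{N+2}$ exists and $\varphi(\sigma_{N+2})\le0$. By (5.2) it is faster than $P_N$. So $N+2>\nu_k(\hat\sigma)$, which proves part 2. For resonant bounds this last inequality also holds when $P_2$ is optimal.

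### 5.4 The case $a>1/5$

Here $N\le2$ by Proposition 6. A reversed step from $i$ to $ih$, with $1<h<b$, followed by an elementary step to the target, takes time

$$W(e)=\Theta(e,1+b)+\Theta(e,c),\qquad e\in(1+a,\,b+a/b).$$

An optimal trajectory with $N=2$ is of this form, so its $e$ minimizes $W$.

In $\partial_e\Theta$, the terms due to the change of switching height cancel between the two arcs. So $\partial_e\Theta$ is the $e$-derivative of $\Theta^X$ at fixed $q$. Equation (3.3) reads

$$2a/q=e-\sqrt{e^2-4a}\,\cos(2\sqrt a\,\Theta^X).$$

Implicit differentiation gives

$$\partial_e\Theta=\frac{q-e/2}{(e^2-4a)\,p},\qquad p=\sqrt{e^2/4-a-(q-e/2)^2}.$$

This is an odd, strictly increasing function of $q-e/2$. Hence $W'(e)$ has the sign of

$$q_1+q_2-e=\frac{b-a}{1+b-e}+\frac{b-a}{c-e}-e .$$

The right side is strictly convex in $e$. Only its largest zero can be a local minimum of $W$. This proves part 3. ∎

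## 6. Proof of Theorem 2

Uniqueness for a given $N$ follows from Theorem 1. For monotonicity we adapt the crossing argument of Aubry and Le Daeron [9] for minimizing chains.

List the heights of the rest points of an optimal trajectory backwards from the target:

$$r_0=\gamma^{-2},\ r_1,\ \dots,\ r_N=1 .$$

Put $w_j=|\ln r_j|$. By Lemma 5, even indices are bottoms, odd indices are tops, and $w_j>0$ for $j<N$. The $X$-level of a top and the $Y$-level of a bottom are increasing functions of $w_j$. Use primes for an optimal trajectory to $\gamma'>\gamma$, and suppose $N'<N$.

We have $w'_0>w_0$ and $w'_{N'}=0<w_{N'}$. Let $j\le N'$ be the first index with $w_j'\le w_j$. Then $w'_{j-1}>w_{j-1}$.

Suppose first that $w_j'<w_j$. Replace the steps $r_j\to r_{j-1}$ and $r'_j\to r'_{j-1}$ by $r_j\to r'_{j-1}$ and $r'_j\to r_{j-1}$. These four steps are the corners of a rectangle in the $(e,y)$-plane.

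The whole rectangle satisfies (3.6). Indeed, $h\ell$ is largest at one of the two original corners, and $\ell<h$ throughout because $w_{j-1}>0$. The new steps pair the two larger levels together and the two smaller levels together. By (3.7), their total duration is strictly smaller. We obtain trajectories to the same two targets with a smaller sum of durations, a contradiction.

Suppose next that $w_j'=w_j$, so that $j<N'$. Both trajectories reach $ir_j$ optimally. Hence the first trajectory up to $ir_j$, followed by the rest of the second, is optimal for $\gamma'$. It shares its first switching point with the first trajectory. By Lemma 5(1), it also shares the next switching point after $ir_j$. Thus $r'_{j-1}=r_{j-1}$, again a contradiction.

Therefore $N'\ge N$. At a cut point two different values of $N$ are optimal, so monotonicity allows only finitely many cut points below any admissible $\gamma'$. ∎

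## 7. Proof of Theorem 3

**Position of $\sigma_*$.** Take $\sigma=\sigma_*$. Solve $\ddot f+uf=0$ with $f(0)=0$ and $\dot f(0)=1$, using $u=a$ for time $t_a$ and then $u=b$ for time $t_b$. At time $t_a$ we have $(f,\dot f)=(1,\sigma)/\sqrt m$. At time $\tau$ we have $f=0$ and $\dot f^2=n/m=e^{g}$.

Put $R=\max(R_a,R_b)$. Then

$$\frac d{dt}(f^2+\dot f^2)=2(1-u)f\dot f\le2R\,(f^2+\dot f^2),$$

strictly near $t=0$. Hence $\sigma_*=g/(2\tau)<R$. If $a\le-1$, resonance gives $b>3|a|$, so $R=R_b$. In all cases $\sigma_*$ is interior to some $I_k$.

Put $L=\ln\gamma$. Uniformly on compact $\sigma$-intervals, and with derivatives,

$$A=2L+\ln(b/\sqrt n)+O(\gamma^{-4}).$$

In particular,

$$F(\sigma_*)=\frac L{\sigma_*}+\frac1{2\sigma_*}\ln\frac b{\sqrt{n_*}}-\frac12J_b(1/\sigma_*)+O(\gamma^{-4}).\tag{7.1}$$

**A parity with $\sigma_*$ interior to $I_k$.** Near $\sigma_*$,

$$\nu_k=\frac{4L}g+O(1),\qquad \nu_k'=\frac{8L\sigma(b-a)}{mn\,g^2}+O(1).$$

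For large $\gamma$, every $N$ of this parity with $|N-\nu_k(\sigma_*)|<2$ therefore has a protocol $P_N$, and $\sigma_N=\sigma_*+O(1/L)$. By Section 5.3, no other $N\ge2$ of this parity can be optimal.

Integrate (5.1) from $\sigma_*$ to $\sigma_N$, using $\nu_k$ as the variable. Since $\varphi(\sigma_*)=0$,

$$T_N=F(\sigma_*)-F_k(\sigma_*)+\frac{K\,(N-\nu_k(\sigma_*))^2}{L}+O(L^{-2}).\tag{7.2}$$

**A parity with $I_k\neq\emptyset$ and $R_k\le\sigma_*$.** Put $G=F+(A/g)\varphi$. At $R_k$ we have $F_k=0$, $\varphi\le0$ and $N/2\le A/g$. Thus

$$T_N\ge\Psi_N(R_k)\ge G(R_k).$$

For large $\gamma$, the function $A/g$ increases on $[R_k,\sigma_*]$, so $G'=(A/g)'\varphi\le0$ there. Hence $T_N\ge G(\sigma_*)=F(\sigma_*)$. This is slower than (7.2), in which $F_k(\sigma_*)>0$.

**The protocol $P_1$.** Its $X$-time $t$ satisfies $S_a(t)\asymp\gamma$, and $S_a(t)\le te^{\sigma_0t}$. Fix $\sigma'\in(\sigma_0,\sigma_*)$. Then $T_1\ge L/\sigma'-O(1)$, so $P_1$ is not optimal for large $\gamma$.

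Minimizing (7.2) over $N$ and $k$, and inserting (7.1), proves both expansions.

**Lower bounds $0\le a\le\gamma^{-4}$.** The function $\varphi$ is smooth in $(a,\sigma)$ near $(0,\sigma_*(0))$, and $\varphi'>0$. So $\sigma_*(a)=\sigma_*(0)+O(a)$.

Consider a parity with $\sigma_*<R_k$ at $a=0$. The derivation of (7.2) is uniform for small $a$, and replacing $a$ by $0$ changes its terms by $O(aL)=O(L\gamma^{-4})$.

Consider a parity with $0<R_k\le\sigma_*$ at $a=0$. If this inequality persists at $a$, the bound $T_N\ge F(\sigma_*)$ holds as before. Otherwise $\sigma_*(a)<R_k$ and their difference tends to $0$, so $T_N\ge\Psi_N(\sigma_*)=F(\sigma_*)-o(1)$. This parity is again not optimal.

Finally, $S_a(t)\le t$ excludes $P_1$ uniformly. ∎

## 8. Proof of Theorem 4

We begin with two observations.

*For $\gamma$ near $1$, the unique optimum is $P_1$.* Its $X$-time tends to $0$ as $\gamma\to1$. By (3.5), an optimal trajectory with $N\ge2$ would make its last switching after time $\pi/(2\sqrt b)$. By (S), it would also have a longer final arc.

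*The optimal $N$ is locally constant away from cut points.* For $N\ge2$, the condition $N\le\nu_k(R_k)$ is closed in $\gamma$, and $\sigma_N$ and $T_N$ are continuous where it holds. If $P_N$ is optimal, then $\theta>0$, so the condition is strict and persists nearby. The protocol $P_1$ always exists, with $T_1$ continuous. By Theorem 2, only finitely many $N$ are optimal near a given $\gamma$. Hence any protocol that is optimal at points arbitrarily close to $\gamma$ is optimal at $\gamma$, which proves the observation.

**Resonant bounds.** By Theorem 3, $N\to\infty$, so there are infinitely many cut points.

Let $a\le-1$. Then $I_a=\emptyset$, and only $N=1,2,4,\dots$ occur. Given an even $N$, take an optimal trajectory with more switchings and cut it off at the bottom following its $N$-th switching. The initial part is optimal for that bottom.

It is the only optimum there. Any other one, followed by the remaining part, would be optimal for the original target and would have the same $\sigma$. It would therefore have the same total number $\nu_b(\sigma)$ of switchings, contradicting uniqueness in Theorem 2.

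Thus every even $N$ is the unique optimum on an open interval. By Theorem 2 these intervals occur in increasing order.

At $\gamma_j$ we have $T_{2j-2}=T_{2j}$ for $j\ge2$. Then (7.2) gives $\nu_b(\sigma_*)=2j-1+o(1)$. Since $\nu_b(\sigma_*)=4\ln\gamma/g_*+\text{const}+o(1)$, we obtain $\gamma_{j+1}/\gamma_j\to e^{g_*/2}$.

**Nonresonant bounds.** Theorem 1 gives $N\le2$. By Theorem 2 and the two observations, there is one cut point if $P_2$ is optimal for some $\gamma$, and none otherwise. If $b-1\le2\sigma_0$, then $I_b=\emptyset$ and $P_2$ does not exist.

Let $b-1>2\sigma_0$ and $\gamma\to\infty$. Then $P_2$ exists and $\sigma_2\to\sigma_0$. Hence

$$\tanh B_b\to w,\qquad q_1\to\frac{(1+b)(1+w)}2,\qquad q_2=m/q_1\to0 .$$

The duration of the first arc of $P_2$ tends to the sum of the first three terms of $\Delta$.

The last switching points of $P_1$ and $P_2$ both tend to $(\sigma_0,0)$. By the last-arc formula of Section 5.2, their final arcs have the same limiting duration.

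Their $X$-times, $t$ and $t_a$, tend to infinity and satisfy

$$\frac{\sinh^2(\sigma_0t)}{\sinh^2(\sigma_0t_a)}=\frac{m\delta}{1-a}=\frac{q_1-q_2}{1-a}.$$

So $t_a-t$ tends to the last term of $\Delta$, including its sign. Therefore $T_2-T_1\to\Delta$.

If $\Delta<0$, then $P_2$ is optimal for large $\gamma$. Conversely, suppose $P_2$ is optimal for some $\gamma$, with $X$-level $e>1+a$. Keep $e$ fixed and increase $\gamma$. By (3.7), the quantity

$$\Theta(e,1+b)+\Theta(e,c)-\Theta(1+a,c)$$

decreases strictly from a nonpositive value. It bounds $V-T_1$ from above. Hence $V=T_2$ for all larger $\gamma$, and $\Delta<0$. ∎
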